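\documentclass[aps,prd,reprint,nofootinbib]{revtex4-2}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\EL}{\mathcal{E}}
\newcommand{\Rg}{\mathcal{R}}
\newcommand{\Rb}{\bar{\mathcal{R}}}
\newcommand{\Cf}{\mathcal{C}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\ad}{a\!\cdot\!\partial}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\done}{\nopagebreak\ $\qquad\blacksquare$}

\begin{document}

\title{Bessel-Hagen compensators, $p$-forms,\\
and the free gauge theories with local energy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which free gauge theories have a strictly gauge-invariant local
energy-momentum tensor in their translation Noether class. The action may be
any quadratic expression with constant coefficients in finitely many commuting
fields, in any dimension $n\geq2$. Lorentz invariance, positivity, dynamical
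regularity and homogeneity in derivatives are not assumed. We first prove that
the Bessel-Hagen prescription is exhaustive: whenever an invariant current
exists, one is obtained by compensating the translation with a field-dependent
gauge transformation. It follows that no nonzero linearised metric theory has a
diffeomorphism-invariant translation current free of explicit coordinate
dependence. This extends a recent result of Hobson, Barker and Lasenby to all
dimensions and to mixed-order and degenerate actions. If explicit coordinates
are admitted, the only Lorentz-invariant exceptions for $n\geq3$ are the
$Rf(\Box)R$ theories, for which we construct the current. We then solve the
general problem. A coordinate-independent invariant tensor exists if and only if
the theory is locally equivalent to a theory of $p$-forms and neutral fields,
with no other gauge symmetry, whose Lagrangian is strictly invariant apart from
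metric-independent Chern--Simons and $BF$ terms.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The energy density of a gauge field can be regarded as an observable only if it
is independent of the gauge. Noether's theorem does not guarantee this, because
it fixes the translation current only up to superpotentials and terms that
vanish on shell. In linearised gravity this freedom produces large families of
gauge-dependent energy-momentum tensors, which are still being
explored~\cite{TaylorBaker,Toth}. It is natural to ask which gauge theories
allow the freedom to be used to reach an invariant tensor. Here we answer that
question for all free bosonic theories with constant coefficients in flat space.

The basic positive example is Maxwell theory. A translation changes $A_\mu$ by
$a^\nu\partial_\nu A_\mu$, up to sign, and subtracting a gauge transformation
with parameter $a^\nu A_\nu$ leaves the invariant variation $a^\nu F_{\nu\mu}$.
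Its Noether current is the Maxwell tensor. This prescription goes back to
Bessel-Hagen~\cite{BesselHagen}, see also Ref.~\cite{Jackiw}, and it works in
the same way for $p$-forms.

For the standard massless fields of spin two and higher, the stress tensor has
long been known to be gauge
dependent~\cite{WeinbergWitten,DeserMcCarthy,DeserHenneaux,Magnano}. Hobson,
Barker and Lasenby recently examined gravitational theories from the Bessel-Hagen
viewpoint~\cite{HBLFP,HBLWeyl,HBL}. In Ref.~\cite{HBL} they prove that the
translation class of four-dimensional Fierz-Pauli theory, and of dynamically
regular pure curvature-squared gravity, has no invariant representative that is
polynomial, Poincar\'e covariant and free of explicit coordinates. Their proof
requires the action to be homogeneous in derivatives, and so does not reach
Einstein--Hilbert plus curvature-squared terms. They treat the compensator
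equation as a sufficient condition whose failure excludes nothing, and they
leave open a necessary and sufficient criterion for general gauge theories.

Two general lines of work bear on such a criterion. For theories of Yang--Mills
type, Barnich, Brandt and Henneaux~\cite{BBH95} and Barnich and
Boulanger~\cite{BarnichBoulanger} characterised the currents that cannot be made
invariant. These come from symmetries that transform the free abelian potentials
among themselves, or involve Chern--Simons forms. In quantum field theory,
Benedetti, Casini and Mag\'an~\cite{BCM} showed that a symmetry with a Noether
current cannot act on generalised symmetry charges, and used this to extend the
Weinberg--Witten theorem to other dimensions and representations. The first
approach fixes the gauge structure in advance, while the second establishes a
necessary condition.

We leave both the gauge structure and the action arbitrary, and obtain three
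results. The Compensator Theorem shows that solubility of the Bessel-Hagen
equation is necessary for an invariant current. The Metric Theorem uses it to
extend the result of Ref.~\cite{HBL} to every nonzero linearised metric action,
and finds all the Lorentz-invariant exceptions that arise with explicit
coordinate dependence. The Classification Theorem, which is the main result,
shows that the familiar $p$-form examples are the only ones, up to local changes
of variables.

We define the theories and their representatives in \cref{sec:setup}.
\Cref{sec:compensator} proves the Compensator Theorem and its consequence for
reducibility parameters. Metric theories are treated in \cref{sec:metric}, and
the classification in \cref{sec:classification}. \Cref{sec:degenerate} deals with
the exceptional metric theories, and \cref{sec:discussion} describes the scope of
the results and their relation to earlier work. An algebraic lemma is proved in
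Appendix~\ref{app:koszul}.

Throughout, $\PP=\mathbb{R}[\partial_0,\dots,\partial_{n-1}]$ is the ring of
constant-coefficient differential operators. A dagger denotes the formal adjoint,
and the symbol $M(k)$ of a matrix $M$ over $\PP$ is obtained by replacing
$\partial_\mu$ with $k_\mu$. Where a metric is needed it is
$\eta=\operatorname{diag}(1,-1,\dots,-1)$. All curvatures are linearised, with
$R=\partial^\mu\partial^\nu h_{\mu\nu}-\Box h$, and symmetrisation has unit
weight.

\section{Translation currents and two kinds of representative}
\label{sec:setup}

A \emph{theory} consists of $m$ real commuting fields $\phi$ on $\mathbb{R}^n$,
$n\geq2$, with action
\begin{equation}
 S=\tfrac12\int\dd^nx\;\phi\cdot\EL\phi ,
\end{equation}
where $\EL=\EL^\dagger$ is an $m\times m$ matrix over $\PP$. The canonical
current of a constant translation $a^\mu$ is quadratic in the fields, has
constant coefficients, and obeys
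\begin{equation}
 \partial_\mu j_a^\mu=(\ad\,\phi)\cdot\EL\phi .
 \label{eq:noether}
\end{equation}

A \emph{gauge generator} is a matrix $\Rg$ over $\PP$ with $\EL\Rg=0$, acting by
$\delta\phi=\Rg\epsilon$. It is \emph{complete} if its columns generate the
module $\ker\EL\subset\PP^m$, and we write $\Rb$ for a complete generator. A
\emph{field strength} for $\Rg$ is a matrix $\Cf$ over $\PP$ whose rows generate
all rows $v$ with $v\Rg=0$. Both $\Rb$ and $\Cf$ exist because $\PP$ is
Noetherian. Since $\EL\Rg=0$, the operator $\EL$ factors through $\Cf$. We allow
incomplete generators so that diffeomorphism invariance alone can be imposed in a
theory with further gauge symmetries.

A \emph{local function} is a smooth function of $x$ and of finitely many
derivatives of $\phi$. We call a function or an operator \emph{autonomous} if it
has no explicit dependence on $x$. The autonomous linear functions form a real
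vector space, in which we choose a basis in three stages:
\begin{itemize}
\item the $e_A$ span the components of $\EL\phi$ and their derivatives;
\item the $e_A$ and $y_B$ together span the components of $\Cf\phi$ and their
derivatives;
\item the $z_C$ complete the basis.
\end{itemize}
These are coordinates on the space of jets. A local function vanishes on shell,
written $W\approx0$, if it vanishes at $e=0$. No nonzero linear combination of
the $z_C$ is invariant, so a gauge transformation can shift any finite number of
them arbitrarily at a point. A local function is therefore strictly
$\Rg$-invariant exactly when it is independent of $z$.

A \emph{representative} of the translation class is a current
\begin{equation}
 J^\mu=j_a^\mu+\partial_\nu U^{[\mu\nu]}+W^\mu,\qquad W^\mu\approx0,
 \label{eq:class}
\end{equation}
with $U$ and $W$ local. It is an \emph{autonomous representative} if $U$ and $W$
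are autonomous. The representatives admitted in Ref.~\cite{HBL} are autonomous.
We do not require polynomiality or Lorentz covariance for either kind.

Two reductions apply to both kinds. If $J$ is invariant only on shell, then
$J|_{e=0}$ is a strictly invariant representative, so the two notions of
invariance lead to the same existence question. Moreover, replacing $\phi$ by
$t\phi$ in \cref{eq:class} and taking the Taylor coefficient of $t^2$ preserves
the form of that equation and the invariance of $J$. We may thus take $J$, $U$
and $W$ to be quadratic.

We shall also use two standard facts. The first is the algebraic Poincar\'e
lemma: an identically conserved quadratic current is the divergence of a local
antisymmetric superpotential, which can be chosen autonomous if the current
is~\cite{BBH00,HBL}. The second is that an operator $M$ with smooth coefficients
is a finite sum $\sum_lM_l\circ g_l$, with matrices $M_l$ over $\PP$ standing to
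the left of linearly independent functions $g_l(x)$. It vanishes only if every
$M_l$ does. Consequently
\begin{equation}
 \EL M=0\quad\Longrightarrow\quad M=\Rb M'
 \label{eq:factor}
\end{equation}
for some operator $M'$, which is autonomous if $M$ is. For the same reason, a
matrix whose columns are independent over $\PP$ can be cancelled from the left of
an operator equation.

\section{Necessity of the compensator}
\label{sec:compensator}

The Bessel-Hagen prescription generates only some of the improvements in
\cref{eq:class}. We now show that the others are never needed in order to reach
an invariant current.

\medskip
\noindent\textbf{Compensator Theorem.}\ \emph{Let $\Rg$ be a gauge generator with
field strength $\Cf$. The class of $j_a$ has an $\Rg$-invariant representative if
and only if there are linear differential operators $\Psi$, $Z$ and an
$\Rg$-invariant quadratic current $K^\mu$ such that}
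\begin{align}
 (\ad)\,\mathbf{1}&=\Rb\Psi+Z\Cf ,\label{eq:comp}\\
 (Z\Cf\phi)\cdot\EL\phi&=\partial_\mu K^\mu .\label{eq:div}
\end{align}
\emph{In that case $K$ is a representative. The same statement holds with the
representative, $\Psi$, $Z$ and $K$ all autonomous.}
\medskip

\Cref{eq:comp} says that the translation becomes an invariant variation
$Z\Cf\phi$ once a gauge transformation with parameter $\Psi\phi$ is subtracted.

\medskip
\noindent\emph{Proof.} Suppose that the two equations hold. Since
$\Rb^\dagger\EL=0$, integration by parts gives
$(\Rb\Psi\phi)\cdot\EL\phi=\partial_\mu W^\mu$, where each term of $W$ contains
$\EL\phi$ or one of its derivatives. Then $j_a-K-W$ is identically conserved, and
$K$ is a representative by the Poincar\'e lemma.

Conversely, let $J$ be an invariant quadratic representative. Because $W$ is
quadratic and vanishes at $e=0$, we have $W^\mu=w^\mu(\EL\phi,\phi)$, where
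$w^\mu(u,\phi)$ is a local bilinear expression in $\phi$ and an independent set
of $m$ fields $u$. Define
\begin{equation}
 b(u,\phi)=u\cdot(\ad\,\phi)+\partial_\mu w^\mu(u,\phi),
 \label{eq:bdef}
\end{equation}
so that $\partial_\mu J^\mu=b(\EL\phi,\phi)$. Expanding the second argument in
the basis of \cref{sec:setup} gives a finite sum
\begin{equation}
 b(u,\phi)=b'(u,\Cf\phi)+\sum_C(\beta_Cu)\,z_C ,
 \label{eq:bsplit}
\end{equation}
where $b'$ is local and bilinear and the $\beta_C$ are row operators.

Both $\partial_\mu J^\mu$ and the derivatives of $\EL\phi$ are independent of
$z$. Setting $u=\EL\phi$ and differentiating with respect to $z_C$ therefore
gives $\beta_C\EL=0$. By the adjoint of \cref{eq:factor},
$\beta_C=\gamma_C\Rb^\dagger$ for some operators $\gamma_C$.

We now integrate all derivatives off $u$. The sum in \cref{eq:bsplit} becomes
$u\cdot\Rb\Psi\phi$ plus a divergence, with $\Psi\phi=\sum_C\gamma_C^\dagger
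z_C$. The first term becomes
\begin{equation}
 b'(u,\Cf\phi)=u\cdot Z\Cf\phi+\partial_\mu N^\mu(u,\Cf\phi)
 \label{eq:bprime}
\end{equation}
for some operator $Z$ and local bilinear $N^\mu$. Equating the Euler--Lagrange
derivatives of \cref{eq:bdef,eq:bsplit} with respect to $u$ gives
\cref{eq:comp}. Finally, at $u=\EL\phi$ the sum in \cref{eq:bsplit} vanishes, and
\cref{eq:bprime} gives \cref{eq:div} with the invariant current
$K^\mu=J^\mu-N^\mu(\EL\phi,\Cf\phi)$. No step introduces coordinate dependence
that was not already present.\done
\medskip

\paragraph*{Reducibility parameters.}
A reducibility parameter is a smooth solution of $\Rg\epsilon=0$.

\medskip
\noindent\textbf{Reducibility Corollary.}\ \emph{Suppose that the columns of
$\Rb$ are independent over $\PP$, and that $\Rg$ consists of some or all of them.
If the class of $j_a$ has an $\Rg$-invariant representative, autonomous or not,
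then $\ad\,\epsilon=0$ for every reducibility parameter of $\Rg$.}
\medskip

\noindent\emph{Proof.} Write $\Rg=\Rb\iota$, where $\iota$ is the inclusion of
parameters. Multiply \cref{eq:comp} on the right by $\Rg$, use $\Cf\Rg=0$ and
cancel $\Rb$. The result is
\begin{equation}
 \Psi\Rg=\iota\,(\ad),
 \label{eq:transport}
\end{equation}
and the left-hand side annihilates every reducibility parameter.\done
\medskip

For diffeomorphisms \cref{eq:transport} reads
$\delta_\xi(\Psi h)_\nu=a^\rho\partial_\rho\xi_\nu$. This is the compensator
condition studied in Ref.~\cite{HBL}, whose insolubility we now see to exclude
every representative in the theories considered there. The parameters
responsible are the Lorentz Killing vectors $\xi_\mu=\omega_{\mu\nu}x^\nu$. For
any $a\neq0$, one of them has $\ad\,\xi\neq0$.

\paragraph*{A test for completeness.}
Suppose that the symbol of a gauge generator is injective for every complex
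$k\neq0$, and that its image is $\ker\EL(k)$ for generic $k$. Then its columns
are independent and it is complete. Indeed, any polynomial vector in $\ker\EL$
is the image of a vector $\epsilon(k)$ of rational functions, and injectivity
makes $\epsilon$ regular at each $k\neq0$. The poles of a rational function of
$n\geq2$ variables cannot be confined to one point, so $\epsilon$ is polynomial.

\section{No-go for metric theories}
\label{sec:metric}

A \emph{metric theory} is one whose field is a symmetric tensor $h_{\mu\nu}$ and
whose action is invariant under $\delta h_{\mu\nu}=2\partial_{(\mu}\xi_{\nu)}$.
Lorentz invariance, when assumed, refers to the connected group, so parity-odd
terms are allowed.

\medskip
\noindent\textbf{Metric Theorem.}\ \emph{Consider a metric theory with
$\EL\neq0$, and let $a\neq0$.}

\emph{(i) For any $n\geq2$, no autonomous representative of the class of $j_a$ is
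diffeomorphism invariant.}

\emph{(ii) Let $n\geq3$ and let the action be Lorentz invariant. A
diffeomorphism-invariant representative with explicit coordinate dependence
exists if and only if the Lagrangian is $\tfrac12Rf(\Box)R$, up to a divergence,
for a polynomial $f$.}

\emph{(iii) Under the hypotheses of (ii), no representative of either kind is
invariant under the complete gauge symmetry.}
\medskip

\noindent\emph{Proof.} (i) Let $\Rg$ generate the diffeomorphisms. Every
$h_{\mu\nu}$ that is affine in $x$ is pure gauge, so every term of $\Cf$ contains
at least two derivatives. Multiplying \cref{eq:comp} on the left by $\EL$ gives
\begin{equation}
 (\ad)\,\EL=\EL Z\Cf ,
\end{equation}
an identity between matrices over $\PP$. Let $q$ be the smallest number of
derivatives in any term of $\EL$. The left-hand side has a nonzero part of degree
$q+1$, whereas every term on the right has degree at least $q+2$. This is a
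contradiction.

(ii) For real timelike $k$, the symmetric tensors modulo $k_{(\mu}\xi_{\nu)}$
form the direct sum of two inequivalent irreducible real representations of
$SO(n-1)$. These are the transverse trace, of dimension one, and the transverse
trace-free tensors, of dimension at least two. In this quotient the kernel of
$\EL(k)$ is an invariant subspace, and so is determined by its dimension. On the
open set of timelike $k$ where $\EL(k)$ has maximal rank, one of the following
therefore holds throughout:
\begin{itemize}
\item[(A)] $\ker\EL(k)$ consists of the tensors $k_{(\mu}\xi_{\nu)}$;
\item[(B)] it consists of the tensors $k_{(\mu}\xi_{\nu)}+\omega\eta_{\mu\nu}$;
\item[(C)] it equals $\ker\rho(k)$, where $\rho$ is the operator $h\mapsto R$.
\end{itemize}
Polynomial identities on an open set hold identically, so the same alternative
holds at generic complex $k$. In particular, Weyl rescalings are gauge symmetries
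in case (B).

A tensor $k_{(\mu}\xi_{\nu)}$ has rank at most two, which is less than $n$. Hence
$k_{(\mu}\xi_{\nu)}+\omega\eta_{\mu\nu}=0$ with complex $k\neq0$ forces
$\omega=0$ and then $\xi=0$. The completeness test thus applies in cases (A) and
(B). The Reducibility Corollary, applied to the Lorentz Killing vectors, excludes
every diffeomorphism-invariant representative.

In case (C) the rows of $\EL$ are rational multiples of $\rho$, and
self-adjointness gives $\EL=f\rho^\dagger\rho$ with $f$ rational. The components
$k^\mu k^\nu-\eta^{\mu\nu}k^2$ of $\rho(k)$ span all quadratic forms in $k$, and
so have no common factor. Thus $f$ is a polynomial, and by Lorentz invariance a
polynomial in $\Box$. This is the stated Lagrangian. Its invariant current is
constructed in \cref{sec:degenerate}.

(iii) Only case (C) remains. There $\ker\EL=\ker\rho$, and a row that annihilates
this kernel is a rational, hence polynomial, multiple of $\rho$. So $\rho$ is a
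field strength for $\Rb$. Multiplying \cref{eq:comp} on the left by $\rho$ gives
$(\ad-\rho Z)\rho=0$, and therefore $\ad=\rho Z$. The adjoint equation is
$-\ad=Z^\dagger\rho^\dagger$. Its right-hand side annihilates every linear
function of $x$, and its left-hand side does not.\done
\medskip

Part (i) contains the Current-class Corollary of Ref.~\cite{HBL}. It also covers
Einstein--Hilbert gravity with any finite number of higher-derivative terms, pure
$R^2$ gravity, Lorentz-violating actions, and topologically massive and new
massive gravity in three dimensions~\cite{DJT,BHT}. Since the zero current is
invariant, it shows in addition that the autonomous translation class is nonzero
in all these theories.

\section{Classification}
\label{sec:classification}

We return to arbitrary theories and impose invariance under the complete gauge
symmetry, so that $\Rg=\Rb$. An \emph{invariant tensor} is a local expression
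$T^\mu{}_\nu$ such that $T^\mu{}_\nu a^\nu$ is an invariant autonomous
representative of the class of $j_a$ for every $a$. We do not require it to be
symmetric.

Two theories are \emph{equivalent} if they are related by a finite sequence of
the following operations:
\begin{itemize}
\item a redefinition $\phi=V\phi'$, with $V$ and $V^{-1}$ matrices over $\PP$;
\item adding or removing a field that is absent from the action;
\item adding or removing an auxiliary field $w$ that enters the Lagrangian only
as $\tfrac12w^2$.
\end{itemize}
Each operation preserves the existence of an invariant tensor. Under a
redefinition, the right-hand sides of \cref{eq:noether} for the two theories
differ by the divergence of a current that vanishes on shell, so the classes
agree. An added field changes $j_a^\mu$ by zero or by
$\tfrac12a^\mu w^2\approx0$. An invariant representative of the smaller theory
thus serves for the larger one, and in the other direction one sets the added
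field to zero in \cref{eq:class}.

A \emph{form theory} is a theory with fields $\Phi=(A^\alpha,\psi)$, where each
$A^\alpha$ is a $p_\alpha$-form with $1\leq p_\alpha\leq n-1$, for which the
transformations
\begin{equation}
 \delta A^\alpha=\dd\lambda^\alpha,\qquad \delta\psi=0
 \label{eq:formgauge}
\end{equation}
are a \emph{complete} gauge generator. Either set of fields may be empty. We
write $F^\alpha=\dd A^\alpha$.

\medskip
\noindent\textbf{Classification Theorem.}\ \emph{A theory has an invariant tensor
if and only if it is equivalent to a form theory with Lagrangian $n$-form}
\begin{equation}
 L=L_0[F,\psi]+\sum_{p_\alpha+p_\beta=n-1}\kappa_{\alpha\beta}\,
 A^\alpha\wedge F^\beta ,
 \label{eq:normal}
\end{equation}
\emph{where $L_0$ is an autonomous quadratic expression in the components of
$F^\alpha$ and $\psi$ and their derivatives, and the $\kappa_{\alpha\beta}$ are
real constants.}
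\medskip

The proof occupies the next five paragraphs. \Cref{eq:comp} will determine the
gauge structure, and \cref{eq:div} will then restrict the action. We write
$\Omega^q$ for the free module of $q$-forms with coefficients in $\PP$, on which
$\dd=\dd x^\mu\wedge\partial_\mu$, and $i_\mu$ for contraction with the $\mu$th
coordinate vector. The complex $(\Omega,\dd)$ is the Koszul complex of $\PP$. It
is exact except in degree $n$, where its cohomology is one-dimensional and
spanned by the volume form $\vol$~\cite{Eisenbud}.

\paragraph*{The gauge structure.}
We first show that if \cref{eq:comp} has an autonomous solution for each
coordinate translation, then the theory is equivalent to a form theory.

Put $\Cf_0=\Cf$, and choose matrices $\Cf_1,\Cf_2,\dots$ such that the rows of
$\Cf_{i+1}$ generate all rows annihilating $\Cf_i$. These are the successive
Bianchi identities, and by Hilbert's syzygy theorem~\cite{Eisenbud} the sequence
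can be chosen to terminate. With $Q=\PP^m/\operatorname{im}\Rb$ in degree zero,
we obtain a finite complex
\begin{equation}
 X:\quad 0\to Q\xrightarrow{\Cf_0}X^1\xrightarrow{\Cf_1}X^2\to\cdots\to0 ,
\end{equation}
in which $X^i$ is free for $i\geq1$. If $\Cf_0v=0$ then $\EL v=0$, so
completeness gives $H^0(X)=0$. The matrices $\Rb,\Cf_0,\Cf_1,\dots$, acting on
rows, form a free resolution of a module $M$, and
$H^i(X)=\operatorname{Ext}^{i+1}_\PP(M,\PP)$ for $i\geq1$. Since $\PP$ has global
dimension $n$, the cohomology of $X$ lies in degrees $1,\dots,n-1$.

We claim that there are $\PP$-linear maps $Z_\mu:X^i\to X^{i-1}$, vanishing on
$Q$, such that
\begin{equation}
 \Cf Z_\mu+Z_\mu\Cf=\partial_\mu
 \label{eq:homotopy}
\end{equation}
in every degree, where $\Cf$ now denotes the differential of $X$. In degree zero
this is \cref{eq:comp}. If it holds in degree $i$, then
\begin{equation*}
 (\partial_\mu-\Cf_iZ_\mu)\,\Cf_i=\Cf_i\,(\partial_\mu-Z_\mu\Cf_i)=0 .
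\end{equation*}
Hence $\partial_\mu-\Cf_iZ_\mu$ factors through $\Cf_{i+1}$. This defines the
next $Z_\mu$ and proves \cref{eq:homotopy} in degree $i+1$.

It follows that each $\partial_\mu$ annihilates $H(X)$. Being finitely generated,
$H(X)$ is then a finite-dimensional real vector space. Choose cocycles
$\zeta_\alpha\in X^{n-p_\alpha}$ representing a basis, so that
$1\leq p_\alpha\leq n-1$. Let $Y$ be the direct sum over $\alpha$ of the
complexes
\begin{equation}
 0\to\Omega^{p_\alpha}/\dd\Omega^{p_\alpha-1}\to\Omega^{p_\alpha+1}\to\cdots
 \to\Omega^n\to0 ,
\end{equation}
each beginning in degree zero. On the summand labelled by $\alpha$, define a
$\PP$-linear map by
\begin{equation}
 g(i_{\mu_1}\cdots i_{\mu_j}\vol)=Z_{\mu_1}\cdots Z_{\mu_j}\zeta_\alpha ,
 \quad \mu_1<\dots<\mu_j .
 \label{eq:chainmap}
\end{equation}
The relations $\dd i_\mu+i_\mu\dd=\partial_\mu$ and $\dd\,\vol=0$ have the same
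form as \cref{eq:homotopy} and $\Cf\zeta_\alpha=0$. Moving the differential
through the ordered product on each side therefore gives $g\dd=\Cf g$. The
right-hand side of \cref{eq:chainmap} is zero on $\Omega^{p_\alpha-1}$, so $g$
vanishes on $\dd\Omega^{p_\alpha-1}$ and is well defined on $Y$.

The map $g:Y\to X$ takes a basis of $H(Y)$ to a basis of $H(X)$. Its mapping cone
\begin{equation}
 0\to Y^0\to Y^1\oplus Q\to Y^2\oplus X^1\to\cdots\to0
\end{equation}
is therefore exact. Every term from $Y^2\oplus X^1$ onwards is free, so the
sequence splits, step by step from the right. Thus $Y^1\oplus Q\cong Y^0\oplus
B$, where $B$ becomes free on adding a free module. Since $Y^1$ is free, there
are integers $s$ and $t$ with
\begin{equation}
 Q\oplus\PP^s\;\cong\;\PP^t\oplus\bigoplus_\alpha
 \Omega^{p_\alpha}/\dd\Omega^{p_\alpha-1}.
 \label{eq:stable}
\end{equation}

\paragraph*{The change of variables.}
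Adding $s$ auxiliary fields replaces $Q$ by $Q\oplus\PP^s$, so we may assume that
$s=0$. The right-hand side of \cref{eq:stable} is the quotient of a free module
$\PP^{m'}$, corresponding to forms $A^\alpha$ and $t$ fields $\psi$, by the
transformations~\eqref{eq:formgauge}. We thus have surjections $\pi:\PP^m\to Q$
and $\pi':\PP^{m'}\to Q$. Their domains are free, so there are matrices $u$ and
$v$ over $\PP$ with $\pi u=\pi'$ and $\pi'v=\pi$. Then $\pi(1-uv)=0$, which means
that $\EL=\EL uv$.

Add $m'$ fields $\sigma$ that are absent from the action, and set
\begin{equation}
 \sigma'=\phi-u\sigma,\qquad \Phi=\sigma+v\sigma' .
\end{equation}
This is a product of two triangular substitutions, and so is invertible over
$\PP$. It gives $\phi=u\Phi+(1-uv)\sigma'$. The fields $\sigma'$ therefore drop
out of the action and can be removed, leaving the operator $u^\dagger\EL u$ for
$\Phi$. Because $v^\dagger u^\dagger\EL=\EL$, its kernel is
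$\ker(\EL u)=\ker\pi'$. The transformations~\eqref{eq:formgauge} are thus
complete, and we have reached a form theory.

\paragraph*{The action of a form theory.}
Gauge invariance implies that the terms coupling $\psi$ to $A^\beta$ depend only
on $F^\beta$, after integration by parts. The remaining terms containing the
potentials are $\tfrac12A^\alpha\wedge\EL_{\alpha\beta}A^\beta$, where
$\EL_{\alpha\beta}:\Omega^{p_\beta}\to\Omega^{n-p_\alpha}$ obeys
$\EL_{\alpha\beta}\dd=0$ and, by self-adjointness, $\dd\EL_{\alpha\beta}=0$. By
the Koszul Lemma of Appendix~\ref{app:koszul}, $\EL_{\alpha\beta}A^\beta$ is the
exterior derivative of an invariant, plus $F^\beta$ wedged with a constant form.
Hence, up to an exact form,
\begin{equation}
 L=L_0[F,\psi]+\sum_{\alpha,\beta}A^\alpha\wedge F^\beta\wedge c_{\alpha\beta},
 \label{eq:general}
\end{equation}
with constant forms $c_{\alpha\beta}$ of degree $n-1-p_\alpha-p_\beta$. We must
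remove those of positive degree.

Let $\mathcal{A}$ be the free graded-commutative algebra on the symbols
$\theta^\mu=\dd x^\mu$, of degree one, and $f^\alpha$, of degree $p_\alpha+1$.
Using left derivatives, define
\begin{equation}
 \varpi=\sum_{\alpha,\beta}f^\alpha f^\beta c_{\alpha\beta},\qquad
 \varpi_\alpha=\frac{\partial\varpi}{\partial f^\alpha}.
\end{equation}
One integration by parts shows that the variation of the last term in
\cref{eq:general} is $\delta A^\alpha\wedge\varpi_\alpha(F)$, summed over
$\alpha$. Its contribution to the action therefore depends only on $\varpi$.
Moreover $\varpi(F)$ is an $(n+1)$-form, and so vanishes. Contracting it with $a$
gives
\begin{equation}
 i_aF^\alpha\wedge\varpi_\alpha(F)
 =-a^\mu\frac{\partial\varpi}{\partial\theta^\mu}(F).
 \label{eq:contract}
\end{equation}

\paragraph*{Removal of the constant forms.}
Suppose that the form theory has an invariant tensor, and take an autonomous
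solution of \cref{eq:comp,eq:div}. By Cartan's formula, one solution of
\cref{eq:comp} has the invariant part
\begin{equation}
 D_a\Phi=(i_aF^\alpha,\ \ad\,\psi).
 \label{eq:cartan}
\end{equation}
The difference $\Gamma=Z\Cf-D_a$ is then both invariant and pure gauge. It has no
$\psi$ components, and each of its blocks $\Omega^{p_\beta}\to\Omega^{p_\alpha}$
is annihilated by $\dd$ on both sides. The Koszul Lemma applies to these blocks.

We evaluate \cref{eq:div} on configurations with $\psi=0$ and arbitrary constant
$F^\alpha$. On these, every autonomous invariant is constant. The divergence of
$K$ thus vanishes, as does the contribution of $L_0$ to the field equation of
$A^\alpha$. The Koszul Lemma gives $(\Gamma\Phi)^\alpha=\tau^\alpha_a(F)$, where
$\tau_a^\alpha\in\mathcal{A}$ is linear in the $f^\beta$ and has degree
$p_\alpha$. \Cref{eq:div} reduces to
$[i_aF^\alpha+\tau_a^\alpha(F)]\wedge\varpi_\alpha(F)=0$, and with
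\cref{eq:contract} we find
\begin{equation}
 a^\mu\frac{\partial\varpi}{\partial\theta^\mu}=\tau_a^\alpha\,\varpi_\alpha .
 \label{eq:jacobian}
\end{equation}
This is an identity in $\mathcal{A}$ itself. Indeed, the difference of the two
sides has degree $n$, is quadratic in $f$, and vanishes on all constant forms.
Polarisation and the nondegeneracy of the wedge pairing then force each of its
coefficients to vanish.

Now let $\theta$ be one of the $\theta^\mu$, and write
$\varpi=\varpi'+\theta\varpi''$ with $\varpi'$ and $\varpi''$ independent of
$\theta$. Take $a$ along the corresponding axis and set $\theta=0$ in
\cref{eq:jacobian}. This gives $\varpi''=\tau'^\alpha\varpi'_\alpha$, where
$\tau'=\tau_a|_{\theta=0}$. Since $\theta^2=0$, Taylor's formula yields
\begin{equation}
 \varpi(f)=\varpi'(f+\theta\tau').
\end{equation}
Write $\theta\tau'^\alpha=f^\beta s_\beta{}^\alpha$, where the constant forms
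$s_\beta{}^\alpha$ contain a factor $\theta$. The redefinition
\begin{equation}
 A'^\alpha=A^\alpha+A^\beta\wedge s_\beta{}^\alpha
\end{equation}
is inverted by reversing the sign of $s$, and gives $F'=F+\theta\tau'(F)$. It
preserves the form of \cref{eq:formgauge,eq:general} and replaces $\varpi$ by
$\varpi'$. Setting $\theta=0$ in \cref{eq:jacobian} for the other axes shows that
$\varpi'$ satisfies identities of the same type. After $n$ such steps $\varpi$ is
independent of every $\theta^\mu$, and the Lagrangian has the
form~\eqref{eq:normal}. This proves necessity.

\paragraph*{Sufficiency.}
Take the Lagrangian~\eqref{eq:normal}, with $L_0=\ell\,\vol$, and the
variation~\eqref{eq:cartan}. By \cref{eq:contract}, the $\kappa$ terms do not
contribute to $(D_a\Phi)\cdot\EL\Phi$. The variation changes $F$ and $\psi$ by
$\ad\,F$ and $\ad\,\psi$, and hence changes $\ell$ by $\ad\,\ell$. Integration by
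parts gives
\begin{equation}
 (D_a\Phi)\cdot\EL\Phi=\partial_\mu\big(a^\mu\ell-\vartheta^\mu\big),
\end{equation}
where the boundary term $\vartheta^\mu$ is bilinear in $(F,\psi)$ and $D_a\Phi$,
together with their derivatives. The current in brackets is autonomous, invariant
and linear in $a$. By the Compensator Theorem it defines an invariant
tensor.\done

\paragraph*{Examples.}
\Cref{tab:class} collects some consequences. The Carroll--Field--Jackiw
theory~\cite{CFJ} shows that \cref{eq:comp} alone is not sufficient. It adds
$A\wedge F\wedge c$ to four-dimensional Maxwell theory, with $c$ a constant
one-form. Here $\varpi=f^2c$, and $\tau_a=0$ because it would have degree one
while $f$ has degree two. The two preceding arguments, applied to a single
translation, show that an invariant autonomous current exists exactly when
$c\cdot a=0$. If a two-form $B$ is added with a term $B\wedge F$, the constant
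form can instead be absorbed in $B$. This illustrates the right-hand side of
\cref{eq:jacobian}.

Ref.~\cite{HBL} asks whether an independent connection, which supplies
first-order field strengths, changes the outcome for gravity. At linear order
about flat space, Poincar\'e gauge theory has
$\delta e_{\mu\nu}=\partial_\mu\xi_\nu+\lambda_{\mu\nu}$ and
$\delta\omega_{\rho\mu\nu}\propto\partial_\rho\lambda_{\mu\nu}$, with $\lambda$
antisymmetric. The symbol is injective for $k\neq0$, and a constant $\lambda$
with $\xi_\nu=-x^\mu\lambda_{\mu\nu}$ is a reducibility parameter. Provided that
the action has no accidental gauge symmetry, the Reducibility Corollary excludes
an invariant current of either kind. The same argument applies to Fronsdal
fields~\cite{Fronsdal} of spin $s\geq2$ in $n\geq3$, using the traceless Killing
tensors that are linear in $x$.

\begin{table}[t]
\caption{Existence of an autonomous solution of \cref{eq:comp}, and of an
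invariant autonomous current, for a translation $a\neq0$. The Poincar\'e gauge
theory is assumed to have no accidental gauge symmetry.}
\label{tab:class}
\begin{ruledtabular}
\footnotesize
\begin{tabular}{lcc}
theory & compensator & current\\
\hline
$p$-forms, Proca, Chern--Simons, $BF$ & yes & yes\\
Carroll--Field--Jackiw & yes & iff $c\cdot a=0$\\
any nonzero metric theory & no & no\\
linearised Poincar\'e gauge theory & no & no\\
Fronsdal, $s\geq2$ & no & no\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Degenerate limits: $Rf(\Box)R$ gravity}
\label{sec:degenerate}

The hypothesis $\EL\neq0$ in the Metric Theorem is necessary. If $\EL=0$, as for
the Gauss--Bonnet action, then $j_a$ is identically conserved and the zero
current represents its class.

It remains to construct the current asserted in part (ii) of that theorem. For
the Lagrangian $\tfrac12Rf(\Box)R$ we have
\begin{equation}
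 (\EL h)^{\mu\nu}=(\partial^\mu\partial^\nu-\eta^{\mu\nu}\Box)\chi,
 \qquad \chi=f(\Box)R .
\end{equation}
With explicit coordinates, the scalar curvature is the divergence of an invariant
vector. In terms of the Einstein tensor, the contracted Bianchi identity gives
\begin{equation}
 R=\partial_\mu V^\mu,\qquad V^\mu=\frac{2}{2-n}\,x_\nu G^{\mu\nu}.
\end{equation}
Consider the diffeomorphism-invariant variation
\begin{equation}
 H_{\mu\nu}=a_{(\mu}V_{\nu)}-\frac{1}{n-1}\,\eta_{\mu\nu}\,a\cdot V ,
\end{equation}
which satisfies $H_{\mu\nu}-\eta_{\mu\nu}H^\lambda{}_\lambda=a_{(\mu}V_{\nu)}$.
Its scalar curvature is $\partial^\mu\partial^\nu(a_\mu V_\nu)=\ad\,R$. Thus
$\EL$ annihilates the operator $h\mapsto\ad\,h-H$, and by \cref{eq:factor} we
have a solution of \cref{eq:comp} with $Z\Cf h=H$. Furthermore,
\begin{equation}
\begin{split}
 H\cdot\EL h&=a^\mu V^\nu\partial_\mu\partial_\nu\chi\\
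 &=\partial_\nu\big(V^\nu\,\ad\,\chi\big)-R\,f(\Box)\,\ad\,R .
\end{split}
\end{equation}
The operator $f(\Box)\,\ad$ is skew-adjoint, so the last term is the divergence
of a quadratic expression in $R$ and its derivatives. \Cref{eq:div} therefore
holds, which completes the proof of the Metric Theorem.

For $\tfrac12R^2$ in four dimensions the current is
\begin{equation}
 K^\mu=-x_\nu G^{\mu\nu}\,\ad\,R-\tfrac12a^\mu R^2 .
 \label{eq:r2current}
\end{equation}
Its conservation can be checked directly, since the field equations imply
$\partial_\mu\partial_\nu R\approx0$. Pure $R^2$ gravity, which was set aside in
Ref.~\cite{HBL}, thus obeys the autonomous no-go, but evades it once explicit
coordinates are allowed. By part (iii) of the Metric Theorem, the
current~\eqref{eq:r2current} is not invariant under the accidental gauge
symmetries of this action, which are the variations that preserve $R$.

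\section{Discussion}
\label{sec:discussion}

The two conditions in the Compensator Theorem correspond to the two sources of
non-invariant currents found for Yang--Mills-type theories in
Refs.~\cite{BBH95,BarnichBoulanger}. The strategy of first making the symmetry
variation invariant, and then the current, is also that of Ref.~\cite{BBH95}. The
Reducibility Corollary is a classical counterpart of the obstruction of
Ref.~\cite{BCM}. What is added here is a criterion that holds for an arbitrary
linear gauge structure, and the fact that this criterion determines both the
gauge structure and the non-invariant part of the action.

The algebra leading to \cref{eq:stable} has precedents. Over a regular local
ring, maximal Buchsbaum modules are direct sums of Koszul syzygy
modules~\cite{Goto}. Modules on which multiplication by a given ideal factors
through free modules, as in \cref{eq:comp}, are studied in
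Refs.~\cite{Takahashi,Mifune}. We have given a direct argument because a
mixed-order action leads to modules that are neither graded nor defined over a
local ring. In a different physical setting, Bobell, Nandkishore and
Lucas~\cite{Bobell} have argued that momentum conservation in higher-form fracton
hydrodynamics selects essentially the $p$-form symmetries. The Classification
Theorem establishes a parallel conclusion for free Lagrangian theories.

Our question differs from that of Weinberg and Witten~\cite{WeinbergWitten},
because it concerns the Noether class of a given action and makes no reference to
a particle spectrum. The Metric Theorem applies to topologically massive gravity,
whose only propagating mode is massive, and to three-dimensional Fierz-Pauli
theory, which has none. It does not exclude an invariant conserved tensor in a
different class that generates the same translations of the local observables.
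For this reason the Classification Theorem does not settle the converse proposed
for quantum field theory in Ref.~\cite{BCM}.

Completeness in the definition of a form theory is essential. The Fierz-Pauli
action can be written in teleparallel variables as a quadratic expression in the
field strengths of $n$ one-forms. The resulting tensor is invariant under
\cref{eq:formgauge}, but the action also has a local Lorentz symmetry, which the
tensor does not share.

The results are confined to commuting fields, quadratic actions of finite order
and flat space. The general classification concerns autonomous representatives.
With explicit coordinates we have the Compensator Theorem and its corollary in
general, and a full list of exceptions only for Lorentz-invariant metric theories
with $n\geq3$. We have also not imposed symmetry of the tensor. The normal
form~\eqref{eq:normal} is necessary for the symmetric tensor sought in
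Ref.~\cite{HBL}, but we do not claim that it is sufficient for that stronger
requirement.

\section{Conclusions}
\label{sec:conclusions}

In a free bosonic gauge theory with constant coefficients, an invariant
translation current exists only if the Bessel-Hagen prescription can produce one.
For the linearised metric field this excludes an autonomous invariant current for
every nonzero action, in every dimension $n\geq2$ and at every derivative order.
Among Lorentz-invariant metric theories with $n\geq3$, explicit coordinates
restore a diffeomorphism-invariant current precisely for $Rf(\Box)R$.

For arbitrary field content, the compensators of the $n$ translations force the
gauge structure to be that of a collection of $p$-forms. Invariance of the
currents then removes every non-invariant term of the Lagrangian except the
metric-independent Chern--Simons and $BF$ terms. Up to local equivalence, the
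form theories~\eqref{eq:normal} are therefore exactly the theories with a
strictly gauge-invariant, coordinate-independent energy-momentum tensor in their
Noether class.

\appendix

\section{Operators between differential forms}
\label{app:koszul}

The following lemma is a linear, autonomous version of the invariant Poincar\'e
lemma for $p$-forms; compare Ref.~\cite{HenneauxKnaepen}. Its proof uses the
exactness of the Koszul complex below degree $n$, and the dual statement: an
operator over $\PP$ on $\Omega^s$, $s\geq1$, that annihilates $\dd\Omega^{s-1}$
factors through $\dd:\Omega^s\to\Omega^{s+1}$. The latter follows from the
self-duality of the Koszul complex~\cite{Eisenbud}.

\medskip
\noindent\textbf{Koszul Lemma.}\ \emph{Let $M:\Omega^q\to\Omega^r$ be
$\PP$-linear, with $1\leq q,r\leq n-1$, $M\dd=0$ and $\dd M=0$. Then}
\begin{equation}
 MA=\dd(H\dd A)+\dd A\wedge c
\end{equation}
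\emph{for an operator $H$ over $\PP$ and a constant form $c$ of degree $r-q-1$,
which is zero if that degree is negative.}
\medskip

\noindent\emph{Proof.} We can write $M=N\dd$, and then $\dd N\dd=0$. It suffices
to show that any $N:\Omega^s\to\Omega^r$ with $s\geq1$, $1\leq r\leq n$ and
$\dd N\dd=0$ has the form
\begin{equation}
 N\omega=\dd H\omega+H'\dd\omega+\omega\wedge c .
 \label{eq:claim}
\end{equation}
There is nothing to prove for $s>n$. We use downward induction on $r$.

For $r=n$, each element of $\Omega^n$ is a real multiple of $\vol$ plus an exact
form. Hence $N$ is $\dd H$ plus an operator without derivatives. By nondegeneracy
of the wedge pairing, the latter is $\omega\mapsto\omega\wedge c$ for a constant
form $c$.

For $r<n$, the operator $\dd N$ annihilates $\dd\Omega^{s-1}$, so
$\dd N=N_1\dd$ for some $N_1:\Omega^{s+1}\to\Omega^{r+1}$. This satisfies
$\dd N_1\dd=\dd^2N=0$. By induction $N_1$ has the form~\eqref{eq:claim}, with
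data $H_1$, $H_1'$ and $c$. Therefore
\begin{equation}
 \dd N\omega=N_1\dd\omega=\dd\big(H_1\dd\omega+\omega\wedge c\big).
\end{equation}
The operator $\omega\mapsto N\omega-H_1\dd\omega-\omega\wedge c$ thus takes
closed values, which are exact because $r<n$. Since $\Omega^s$ is free, this
operator equals $\dd H$ for some $H$, which proves \cref{eq:claim}.\done

\end{document}
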